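\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\T}{\mathsf{T}}
\renewcommand{\l}{\lambda}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Entropy of Bernoulli convolutions]{Asymptotically sharp entropy bounds for Bernoulli convolutions with algebraic parameter}
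\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breuillard and Varj\'u proved that the entropy $h_\l$ of the random walk generated by $x\mapsto\l x\pm1$ is at least $c\min\{1,\log_2M_\l\}$, where $M_\l$ is the Mahler measure of the algebraic number $\l$. Their numerical estimate was $c=0.44$. We show that $\min\{1,\log_2M_\l\}$ is the true asymptotic value of $h_\l$ at both ends of the range. For $M_\l$ near $1$ the error is exponentially small in $1/\log M_\l$. For large $M_\l$ it is at most $3\cdot2^{-M_\l^2}$, and this exponent is optimal. The best uniform constant $c$ lies between $0.83$ and $15/16$. As an application, if a Bernoulli convolution with $\l$ near $1$ has dimension less than $1$, then the other conjugates of $\l^{-1}$ lie in the unit disk up to an exponentially small error.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi_0,\xi_1,\ldots$ be independent uniformly distributed signs, and let $\l\in(1/2,1)$. The law $\mu_\l$ of $\sum_{i\ge0}\xi_i\l^i$ is called the Bernoulli convolution with parameter $\l$. It is an old problem to decide for which $\l$ its dimension is less than $1$. This happens if $\l^{-1}$ is a Pisot number \cite{garsia} or, by a recent result, a quartic Salem number \cite{CFMZ}. It does not happen if $\l$ is transcendental \cite{varju}.

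For algebraic parameters the problem is tied to the Mahler measure. For a polynomial $f=a\prod_j(X-\alpha_j)$ this is
\begin{equation}\label{eq:mahler}
M(f)=|a|\prod_j\max\{1,|\alpha_j|\}=\exp\int_0^1\ln|f(e^{2\pi it})|\,dt.
\end{equation}
We write $M_\l$ for the Mahler measure of the minimal polynomial of $\l$ in $\Z[X]$. Our first result restricts the exceptional parameters.

\begin{theorem}\label{th:drop}
There is an absolute constant $C$ with the following property. If $2^{-0.83}\le\l<1$ and $\dim\mu_\l<1$, then $\l$ is an algebraic unit and
\[
1\le\l M_\l\le1+C\exp\Big(-\frac1{1-\l}\Big).
\]
If in addition $\l\ge0.758$, then $\l$ and $\l^{-1}$ are Galois conjugate.
\end{theorem}

Here $\l M_\l$ is the product of the moduli of the conjugates of $\l^{-1}$ outside the unit disk, with $\l^{-1}$ itself omitted. It equals $1$ exactly when $\l^{-1}$ is a Pisot or Salem number. The bound known before was $M_\l\le\l^{-1/0.44}$ for $\l\ge2^{-0.44}$ (see \cite{BV,varju-survey}), which gives an error linear in $1-\l$. The threshold $0.758$ cannot be lowered to $0.754$, because the smallest Pisot number is $1/0.7548\ldots$ and is not conjugate to its inverse.

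Theorem \ref{th:drop} comes from an entropy estimate. \emph{Throughout, $\log$ is the logarithm in base $2$ and $\ln$ is the natural logarithm.} For any algebraic number $\l$, real or complex, put
\[
X_\l^{(n)}=\sum_{i=0}^{n-1}\xi_i\l^i,\qquad h_\l=\lim_{n\to\infty}\frac{H(X_\l^{(n)})}n,
\]
where $H$ is Shannon entropy. Hochman's work \cite{hochman} (see \cite[\S3.4]{BV}) gives
\begin{equation}\label{eq:hochman}
\dim\mu_\l=\min\Big\{1,\frac{h_\l}{\log\l^{-1}}\Big\}\qquad\text{for algebraic }\l\in(1/2,1).
\end{equation}
The main theorem of Breuillard and Varj\'u \cite[Theorem 5]{BV} states that for some absolute $c>0$ and all algebraic $\l$,
\begin{equation}\label{eq:BV}
c\min\{1,\log M_\l\}\le h_\l\le\min\{1,\log M_\l\}.
\end{equation}
They obtained the value $c=0.44$ by a non-rigorous numerical calculation.

We replace the constant factor in \eqref{eq:BV} by a small additive error. Define
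\[
\e(M)=(M^2-1)^2\exp\Big(-2-\frac{\pi^2}{4(M^2-1)}\Big),\qquad
\theta(M)=\sum_{k\in\Z}2^{-k^2M^2}.
\]
The following is our main theorem.

\begin{theorem}\label{th:main}
Let $\l$ be an algebraic number and $M=M_\l$. If $1<M<2$, then
\begin{equation}\label{eq:small}
h_\l\ge\log M-\log(1+\e(M)).
\end{equation}
For every value of $M$,
\begin{equation}\label{eq:large}
h_\l\ge1-\log\theta(M).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $\l$ be an algebraic number and $M=M_\l$.
\begin{itemize}
\item[(i)] We have $h_\l\ge0.83\min\{1,\log M\}$.
\item[(ii)] If $1<M<2$, then $0\le\log M-h_\l\le2(\log M)^2e^{-0.8/\log M}$.
\item[(iii)] If $M\ge2$, then $0\le1-h_\l\le3\cdot2^{-M^2}$.
\end{itemize}
\end{corollary}

Small Mahler measure is the case that matters for the applications of \eqref{eq:BV} in \cite{BV}. In that case the constant can be taken to be $1-o(1)$, which is best possible. If Lehmer's conjecture is true, then $M_\l>1$ cannot be arbitrarily close to $1$. The estimate is, however, already accurate for measures that are known to occur: it gives $c=0.99$ for $M_\l\le1.3$ and $c=0.999$ for $M_\l\le1.2$. The exponential growth rate of the semigroup generated by $x\mapsto\l x\pm1$ lies between $h_\l$ and $\min\{1,\log M_\l\}$ by \cite{BV}, so it satisfies the same estimates.

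The next result shows how much room is left in (i) and (iii).

\begin{theorem}\label{th:sharp}
\begin{itemize}
\item[(i)] The lower bound in \eqref{eq:BV} is false for every $c>15/16$.
\item[(ii)] There is a sequence of algebraic units $\l\in(1/2,2/3)$ along which $M_\l\to\infty$ and
\[
1-h_\l=2^{-(1+o(1))M_\l^2}.
\]
\end{itemize}
\end{theorem}

Part (ii) uses the ultraflat Littlewood polynomials of the recent preprint \cite{ultraflat}. Nothing else in this paper depends on that preprint. We do not determine the best uniform constant in \eqref{eq:BV}. We only locate it in $[0.83,0.9375]$.

The method is not limited to fair signs. Write $h_{\l,\nu}$ for the entropy obtained when the $\xi_i$ have law $\nu$. For units $\l$, the upper bound $h_{\l,\nu}\le\min\{H(\nu),\log M_\l\}$ and a lower bound with a constant factor $c(\nu)$ are given in \cite[Remark 6]{BV}.

\begin{theorem}\label{th:general}
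Let $\nu$ be a finitely supported probability measure on $\Q$ that is not a point mass. There are $c,C>0$, depending only on $\nu$, such that for every algebraic number $\l$,
\begin{align}
h_{\l,\nu}&\ge\log M_\l-Ce^{-c/\log M_\l}\qquad\text{if }1<M_\l<2,\label{eq:gen-small}\\
h_{\l,\nu}&\ge H(\nu)-Ce^{-cM_\l^2}.\label{eq:gen-large}
\end{align}
\end{theorem}

The argument behind \eqref{eq:small} also gives a dimension bound with no arithmetic hypothesis.

\begin{corollary}\label{cor:dim}
For every $\l\in(1/2,1)$,
\[
\dim\mu_\l\ge1-\frac{\ln(1+\e(\l^{-1}))}{\ln\l^{-1}}.
\]
In particular, $1-\dim\mu_\l=O(e^{-1/(1-\l)})$ as $\l\to1$.
\end{corollary}

From \cite{BV} we take the idea of using all contracting conjugates of $\l$ at once, in a Euclidean structure adapted to them, and of smoothing with a gaussian. The loss in \eqref{eq:BV} arises because the proof there discards all digits but one. We keep every digit and replace the digits by gaussians one at a time, in the manner of Lindeberg. Each replacement is controlled by positive definiteness, and its cost does not depend on the degree of $\l$. The bound \eqref{eq:large} has a separate proof, which estimates a theta series of the lattice of integer polynomials vanishing at $\l$. Both proofs use the principle that translation does not increase gaussian mass. This is familiar from the geometry of numbers, see Banaszczyk \cite{banaszczyk} and Regev and Stephens-Davidowitz \cite{RS}.

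We close with some related work. As far as we know, \eqref{eq:BV} has not been improved before. It is the estimate quoted in the survey \cite{varju-survey} and by Kittle and Kogler \cite{KK}. Varj\'u \cite[Theorem 9]{varju} deduced from \cite{BV} that $h_\l\to1$ as $M_\l\to\infty$, without working out a rate.

For an individual $\l$, the entropy can be estimated by the algorithms in \cite{AFKP,HKPS}. Computer-assisted arguments show that $\dim\mu_\l\ge0.9639$ \cite{KPV}, and indeed $\dim\mu_\l\ge0.9804$ \cite{FF}, for all $\l\in(1/2,1)$. These compare $h_\l$ with $\log\l^{-1}$, which can be much smaller than $\log M_\l$. Mosquera and Shmerkin \cite{MS} gave dimension bounds near $\l=1$ with an error polynomial in $1-\l$.

Some error term is necessary in \eqref{eq:small}. Indeed, $h_\l<\log M_\l$ if $M_\l<2$ and no conjugate lies on the unit circle \cite[Proposition 7]{BV}, and also for quartic Salem numbers \cite{CFMZ}. Singularity in the quartic Salem case is also proved in \cite{singular}.

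\bigskip

Section \ref{sec:gauss} outlines the argument and proves the two gaussian estimates on which it rests. Section \ref{sec:proofs} contains the proofs of Theorems \ref{th:main}, \ref{th:sharp} and \ref{th:general}. The consequences for dimension are derived in Section \ref{sec:dim}, and Section \ref{sec:open} lists the questions that remain.

\section{Gaussian bounds for the random walk}\label{sec:gauss}

\subsection{Outline of the proof of Theorem \ref{th:main}}

Let $(\xi_i')$ be an independent copy of $(\xi_i)$, and consider the collision probability
\[
p_n=\sum_x\P(X_\l^{(n)}=x)^2=\P\Big(\sum_{i=0}^{n-1}(\xi_i-\xi_i')\l^i=0\Big).
\]
By Jensen's inequality,
\begin{equation}\label{eq:renyi}
H(X_\l^{(n)})\ge-\log p_n.
\end{equation}
We bound $p_n$ in two ways, for every $n$. Write $M=M_\l$.

For small $M$ we work on the Fourier side. We realize $\l$ as a contraction $A$ of $\R^d$ with $AA^\T+vv^\T=\Id$ for some vector $v$. Then $p_n\le M^{-n}J_n/J_0$, where
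\[
J_n=\int_{\R^d}\prod_{i=0}^{n-1}\cos^2\langle y,A^iv\rangle\cdot e^{-|(A^\T)^ny|^2}\,dy.
\]
If $\cos^2t$ were replaced by $e^{-t^2}$, the integral would not depend on $n$. The function $\cos^2t$ is dominated by $e^{-t^2}$ for $|t|\le\pi/2$. Its other humps are dominated by translated gaussians. These carry exponentially small weights, because $|v|^2=1-M^{-2}$ is small. The remaining factors are positive definite, so a translated gaussian contributes no more than a centered one. This gives $J_{n+1}\le(1+\e(M))J_n$.

For large $M$ we count relations directly. A relation $g(\l)=0$ with coefficients in $\{-1,0,1\}$ contributes $2^{-n}2^{-\|g\|^2}$ to $p_n$, where $\|g\|$ is the Euclidean norm of the coefficient vector. The relations lie in a lattice that has a basis whose Gram--Schmidt vectors all have length at least $M$. The theta series of this lattice is therefore at most that of $(M\Z)^n$.

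\subsection{Translates of gaussians}

Call a function on $\R^d$ \emph{admissible} if it is non-negative and is a finite linear combination of characters $z\mapsto e^{i\langle x,z\rangle}$ with non-negative coefficients. Products of admissible functions are admissible, and so are their compositions with linear maps. The basic example is $\cos^2t=\frac12+\frac14e^{2it}+\frac14e^{-2it}$.

\begin{lemma}\label{lem:shift}
Let $a>0$.
\begin{itemize}
\item[(i)] If $F$ is admissible on $\R^d$ and $w\in\R^d$, then
\[
\int F(z)e^{-a|z-w|^2}dz\le\int F(z)e^{-a|z|^2}dz.
\]
\item[(ii)] If $w\in\R$, then $\sum_{k\in\Z}e^{-a(k-w)^2}\le\sum_{k\in\Z}e^{-ak^2}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\int e^{i\langle x,z\rangle}e^{-a|z-w|^2}dz=e^{i\langle x,w\rangle}(\pi/a)^{d/2}e^{-|x|^2/4a}$, so (i) follows from the triangle inequality. By Poisson summation, the left side of (ii) equals $(\pi/a)^{1/2}\sum_{m\in\Z}e^{-\pi^2m^2/a}\cos(2\pi mw)$. This is largest at $w=0$.
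\end{proof}

\subsection{Replacing one digit at a time}

\begin{proposition}\label{prp:replace}
Let $M>1$ and $s=M^2-1$. Let $A\in\GL_d(\R)$ and $v\in\R^d$ satisfy
\begin{equation}\label{eq:Av}
AA^\T+vv^\T=\Id,\qquad|\det A|=M^{-1}.
\end{equation}
Let $\varphi$ be admissible on $\R$ and let $a>0$. Suppose that there are numbers $m_k\ge0$ and $t_k\in\R$ such that
\begin{equation}\label{eq:majorant}
\varphi(t)e^{-at^2/s}\le\sum_{k\in\Z}m_ke^{-a(1+1/s)(t-t_k)^2}\qquad\text{for all }t\in\R,
\end{equation}
and put $\Sigma=\sum_km_k$. Then for all $n\ge0$,
\[
J_n:=\int_{\R^d}\prod_{i=0}^{n-1}\varphi(\langle y,A^iv\rangle)\cdot e^{-a|(A^\T)^ny|^2}dy\le\Sigma^n(\pi/a)^{d/2}.
\]
\end{proposition}

\begin{proof}
Since $J_0=(\pi/a)^{d/2}$, it is enough to show that $J_{n+1}\le\Sigma J_n$. Substitute $z=(A^\T)^ny$ in both integrals. With the admissible function
\[
F(z)=M^n\prod_{i=0}^{n-1}\varphi(\langle z,A^{i-n}v\rangle),
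\]
we obtain
\[
J_n=\int F(z)e^{-a|z|^2}dz,\qquad
J_{n+1}=\int F(z)\varphi(\langle z,v\rangle)e^{-a|A^\T z|^2}dz.
\]

Taking determinants in $AA^\T=\Id-vv^\T$ gives $M^{-2}=1-|v|^2$, that is, $|v|^{-2}=1+1/s$. Put $t=\langle z,v\rangle$ and write $z=tv/|v|^2+z'$ with $z'\perp v$. Put also $w_k=t_kv/|v|^2$. Then
\[
|A^\T z|^2=|z|^2-t^2=\frac{t^2}s+|z'|^2,\qquad
|z-w_k|^2=\Big(1+\frac1s\Big)(t-t_k)^2+|z'|^2.
\]
Multiplying \eqref{eq:majorant} by $e^{-a|z'|^2}$ therefore gives
\[
\varphi(\langle z,v\rangle)e^{-a|A^\T z|^2}\le\sum_km_ke^{-a|z-w_k|^2}.
\]
We multiply by $F\ge0$, integrate, and apply Lemma \ref{lem:shift} (i) to each term. This yields $J_{n+1}\le\Sigma J_n$.
\end{proof}

For fair signs there is an efficient majorant.

\begin{lemma}\label{lem:cos}
For every $M>1$, the function $\varphi(t)=\cos^2t$ satisfies \eqref{eq:majorant} with $a=1$ and $\Sigma\le1+\e(M)$.
\end{lemma}

\begin{proof}
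On the interval $I_k=(k\pi-\pi/2,k\pi+\pi/2)$ consider the function $\psi(t)=\ln\cos^2t-t^2/s$. It tends to $-\infty$ at both ends, and
\[
\psi''(t)=-\frac2{\cos^2t}-\frac2s\le-2\Big(1+\frac1s\Big).
\]
Let $t_k$ be the point of $I_k$ where $\psi$ is largest, and let $m_k=e^{\psi(t_k)}$. Taylor's theorem gives $e^{\psi(t)}\le m_ke^{-(1+1/s)(t-t_k)^2}$ on $I_k$. As $\varphi$ vanishes outside $\bigcup_kI_k$, this proves \eqref{eq:majorant}.

Clearly $m_0=1$ and $m_{-k}=m_k$. Let $k\ge1$ and $j=2k-1$. A point of $I_k$ has the form $t=j\pi/2+u$ with $u>0$. Then $\cos^2t\le u^2$ and $t^2\ge\pi^2/4+j\pi u$. Hence
\[
m_k\le e^{-\pi^2/(4s)}\max_{u>0}u^2e^{-j\pi u/s}=\frac{4s^2}{e^2\pi^2j^2}\,e^{-\pi^2/(4s)}.
\]
The sum of $j^{-2}$ over the positive odd integers is $\pi^2/8$. Therefore
\[
\Sigma\le1+s^2e^{-2}e^{-\pi^2/(4s)}=1+\e(M).\qedhere
\]
\end{proof}

\subsection{The lattice of relations}

For an algebraic number $\l$, let $L_n$ be the group of polynomials $g\in\Z[X]$ of degree less than $n$ with $g(\l)=0$. We regard it as a subgroup of $\Z^n$. We will use Landau's inequality $M(g)\le\|g\|$ for real polynomials $g$, which follows from \eqref{eq:mahler}, Jensen's inequality and Parseval's identity.

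\begin{proposition}\label{prp:lattice}
For every algebraic number $\l$, every $q\in(0,1)$ and every $n\ge1$,
\[
\sum_{g\in L_n}q^{\|g\|^2}\le\Big(\sum_{k\in\Z}q^{k^2M_\l^2}\Big)^n.
\]
\end{proposition}

\begin{proof}
Let $f\in\Z[X]$ be the minimal polynomial of $\l$, and let $m=\max\{n-\deg f,0\}$. By Gauss's lemma, the polynomials $b_j=X^jf$ for $0\le j<m$ form a basis of $L_n$. Let $b_0^*,\ldots,b_{m-1}^*$ be their Gram--Schmidt orthogonalization, without normalization. Then $b_j^*=fu_j$ for a monic real polynomial $u_j$. Consequently
\[
\|b_j^*\|\ge M(f)M(u_j)\ge M_\l.
\]
If $g=\sum_jk_jb_j$ with $k_j\in\Z$, then the coefficient of $b_j^*$ in $g$ is $k_j-w_j$, where $w_j\in\R$ depends only on $k_{j+1},\ldots,k_{m-1}$. Thus
\[
q^{\|g\|^2}\le\prod_{j=0}^{m-1}q^{M_\l^2(k_j-w_j)^2}.
\]
We sum over $k_0$, then over $k_1$, and so on. By Lemma \ref{lem:shift} (ii), each summation contributes at most $\sum_kq^{k^2M_\l^2}$. This number is at least $1$ and $m\le n$, so the claim follows.
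\end{proof}

\section{Proof of Theorems \ref{th:main}, \ref{th:sharp} and \ref{th:general}}\label{sec:proofs}

\subsection{Lower bounds on the entropy}

We first attach a pair $(A,v)$ to $\l$. The construction is, up to transposition, the one in the proof of \cite[Proposition 13]{BV}.

\begin{lemma}\label{lem:matrix}
Let $\l$ be an algebraic number with $1<M_\l<2$. Then $\l$ is a unit. Moreover, there are $d\ge1$, $A\in\GL_d(\R)$ and $v\in\R^d$ satisfying \eqref{eq:Av} with $M=M_\l$, such that $g(A)=0$ for every $g\in\Q[X]$ with $g(\l)=0$.
\end{lemma}

\begin{proof}
Note that $\l\ne0$. Let $f=a_rX^r+\cdots+a_0$ be its minimal polynomial, and let $\l_1,\ldots,\l_d$ be the roots of $f$ in the open unit disk. By \eqref{eq:mahler}, we have $M_\l\ge|a_r|$ and $M_\l=|a_0|\cdot|\l_1\cdots\l_d|^{-1}$. Hence $|a_0|=|a_r|=1$, $d\ge1$ and $|\l_1\cdots\l_d|=M_\l^{-1}$.

The polynomial $f_0=\prod_{j=1}^d(X-\l_j)$ is real. Let $A_0$ be multiplication by $X$ on $\R[X]/(f_0)\cong\R^d$, and let $v_0$ be the class of $1$. The spectral radius of $A_0$ is less than $1$, and the vectors $A_0^iv_0$ span $\R^d$. So the series
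\[
Q=\sum_{i\ge0}(A_0^iv_0)(A_0^iv_0)^\T
\]
converges to a positive definite matrix, and $Q=v_0v_0^\T+A_0QA_0^\T$. It follows that $A=Q^{-1/2}A_0Q^{1/2}$ and $v=Q^{-1/2}v_0$ satisfy \eqref{eq:Av}. Finally, if $g\in\Q[X]$ vanishes at $\l$, then $f_0$ divides $g$, and hence $g(A)=0$.
\end{proof}

\begin{proposition}\label{prp:atoms}
Let $\l$ be an algebraic number with $1<M=M_\l<2$. Let $\zeta_0,\zeta_1,\ldots$ be i.i.d.\ random variables taking finitely many rational values. Suppose that $|\E e^{it\zeta_0}|\le\varphi(t)$ for all real $t$, where $\varphi$ is admissible and satisfies \eqref{eq:majorant}. Then for all $n\ge1$ and all $x$,
\[
\P\Big(\sum_{i=0}^{n-1}\zeta_i\l^i=x\Big)\le\Big(\frac\Sigma M\Big)^n.
\]
\end{proposition}

\begin{proof}
Take $A$ and $v$ from Lemma \ref{lem:matrix}, and put $Y=\sum_{i<n}\zeta_iA^iv$. By that lemma, the value of $\sum_{i<n}\zeta_i\l^i$ determines $Y$. So it suffices to bound $\P(Y=x')$ for $x'\in\R^d$.

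Let $\gamma(y)=e^{-a|(A^\T)^ny|^2}$. Its Fourier transform $\widehat\gamma(u)=\int e^{i\langle u,y\rangle}\gamma(y)\,dy$ is positive, and $\widehat\gamma(0)=M^n(\pi/a)^{d/2}$. Therefore
\[
\P(Y=x')\,\widehat\gamma(0)\le\E\,\widehat\gamma(Y-x')\le\int\big|\E e^{i\langle Y,y\rangle}\big|\gamma(y)\,dy\le J_n,
\]
where the last step uses independence. Now apply Proposition \ref{prp:replace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose first that $1<M<2$, and put $\zeta_i=\xi_i-\xi_i'$. Then $\E e^{it\zeta_0}=\cos^2t$. Proposition \ref{prp:atoms} and Lemma \ref{lem:cos} give
\[
p_n\le\Big(\frac{1+\e(M)}M\Big)^n.
\]
Together with \eqref{eq:renyi}, this proves \eqref{eq:small}.

Now let $M$ be arbitrary. The variable $(\xi_i-\xi_i')/2$ equals $0$ with probability $1/2$, and it equals each of $\pm1$ with probability $1/4$. Proposition \ref{prp:lattice} with $q=1/2$ gives
\[
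p_n=\sum_{g\in L_n\cap\{-1,0,1\}^n}2^{-n}2^{-\|g\|^2}\le\Big(\frac{\theta(M)}2\Big)^n.
\]
Together with \eqref{eq:renyi}, this proves \eqref{eq:large}.
\end{proof}

\subsection{Proof of Corollary \ref{cor:main}}

Write $s=M^2-1$. Part (i) is trivial for $M=1$. For $M>1$ we distinguish three ranges.

Suppose that $M^2\le2.6$. By \eqref{eq:small}, we have $h_\l/\log M\ge1-\e(M)/\ln M$. The quantity
\[
\frac{\e(M)}{\ln M}=\frac{2s}{\ln(1+s)}\cdot s\cdot\exp\Big(-2-\frac{\pi^2}{4s}\Big)
\]
is a product of positive increasing functions of $s$. At $s=1.6$ it is less than $0.16$, which proves (i) in this range. At $M=1.3$ and $M=1.2$ it is less than $0.007$ and $0.0006$ respectively, which gives the values quoted in the introduction.

Suppose that $2.6\le M^2\le4$. By \eqref{eq:large}, it is enough to show that $M^{0.83}\theta(M)\le2$. In the variable $y=\ln M^2$,
\[
M^{0.83}\theta(M)=\sum_{k\in\Z}\exp\big(0.415\,y-k^2e^y\ln2\big).
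\]
The second derivative of the $k$-th term equals that term multiplied by $(w-0.415)^2-w$, where $w=k^2M^2\ln2$. Either $w=0$ or $w>1.8$, and in both cases this factor is positive. So the sum is convex in $y$, and only the endpoints need to be checked. At $M^2=2.6$ we have
\[
M^{0.83}\theta(M)<1.487\cdot1.332<2.
\]
At $M^2=4$ we have $\theta(2)=1+2^{-3}+2^{-15}+2^{-35}+\cdots$, and
\[
2^{0.83}\theta(2)<1.77769\cdot1.12504<2.
\]

If $M\ge2$, then $h_\l\ge1-\log\theta(2)>0.83$, because $\theta$ is decreasing. This completes the proof of (i).

The left inequalities in (ii) and (iii) are the upper bound in \eqref{eq:BV}. If $1<M<2$, then by convexity
\begin{equation}\label{eq:s}
s=4^{\log M}-1\le3\log M.
\end{equation}
So \eqref{eq:small} gives
\[
\log M-h_\l\le\frac{\e(M)}{\ln2}\le\frac9{e^2\ln2}(\log M)^2\exp\Big(-\frac{\pi^2}{12\log M}\Big),
\]
which implies (ii). If $M\ge2$, then $\theta(M)-1\le2.01\cdot2^{-M^2}$. Hence $\log\theta(M)\le3\cdot2^{-M^2}$, and (iii) follows from \eqref{eq:large}.\qed

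\subsection{Proof of the upper bounds}

To prove Theorem \ref{th:sharp} we show that a single short relation forces a definite loss of entropy.

\begin{lemma}\label{lem:relation}
Suppose that $\l\ne0$ is a root of a polynomial $g$ with coefficients in $\{-1,0,1\}$, exactly $w\ge1$ of which are non-zero. Then $h_\l\le1-2^{1-w}$.
\end{lemma}

\begin{proof}
We may assume that $g(0)\ne0$. Let $S$ be the set of indices of the non-zero coefficients of $g$, and let $n>\deg g$. Given $\xi_0$, the variable $X_\l^{(n)}$ is an injective affine image of a copy of $X_\l^{(n-1)}$. The chain rule therefore gives
\[
H(X_\l^{(n)})=H(X_\l^{(n-1)})+1-H(\xi_0\mid X_\l^{(n)}).
\]

Let $E\subset\{-1,1\}^n$ be the set of vectors that agree on $S$ with $g$ or with $-g$. It has probability $2^{1-w}$. Let $T$ be the involution that reverses the signs on $S$ for vectors in $E$, and fixes all other vectors. Since $g(\l)=0$, the variable $X_\l^{(n)}$ is a function of the orbit $\{\xi,T\xi\}$ of $\xi=(\xi_0,\ldots,\xi_{n-1})$. Since $0\in S$, the sign $\xi_0$ is uniformly distributed on each orbit contained in $E$. Hence
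\[
H(\xi_0\mid X_\l^{(n)})\ge H(\xi_0\mid\{\xi,T\xi\})=2^{1-w}.
\]
Summing over $n$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp} (i)]
Let $\l$ be a root of $f=X^4-X^3+X^2+X+1$. This polynomial is irreducible modulo $2$, so $M_\l=M(f)$. The function
\[
|f(e^{it})|^2=5+2\cos2t+2\cos4t
\]
takes values in $[11/4,9]$ and has mean $5=\frac{16}{25}\cdot\frac{11}4+\frac9{25}\cdot9$. On this interval the logarithm lies above its chord, so \eqref{eq:mahler} gives
\[
\ln M_\l^2\ge\frac{16}{25}\ln\frac{11}4+\frac9{25}\ln9>1.43>\ln4.
\]
Thus $\min\{1,\log M_\l\}=1$, whereas $h_\l\le15/16$ by Lemma \ref{lem:relation}.
\end{proof}

For part (ii) we need the following result.

\begin{theorem}[{\cite[Theorem 1]{ultraflat}}]\label{th:flat}
For every $\delta\in(0,1)$ and every sufficiently large $N$, there is a polynomial $P$ of degree $N-1$ with all coefficients in $\{-1,1\}$ such that $(1-\delta)\sqrt N\le|P(z)|\le(1+\delta)\sqrt N$ for all $|z|=1$.
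\end{theorem}

We make these polynomials irreducible by a $2$-adic argument. Irreducibility of Littlewood polynomials of degree $2^k-1$ is studied $2$-adically in \cite{BHKP}.

\begin{proof}[Proof of Theorem \ref{th:sharp} (ii)]
Let $N$ tend to infinity through the powers of $2$. By Theorem \ref{th:flat}, we can choose $P$ of degree $N-1$ with coefficients $\pm1$ and $\min_{|z|=1}|P(z)|\ge(1-o(1))\sqrt N$. Change the coefficients of $1,X,\ldots,X^4$ to $1,-1,-1,-1,-1$. The value at $1$ is even, and reversing one sign changes it by $\pm2$. So, after reversing the coefficient of $X^5$ if necessary, we obtain a polynomial $f$ with coefficients $\pm1$ and $f(1)\equiv2\pmod4$.

Since $N$ is a power of $2$,
\[
f\equiv\frac{X^N-1}{X-1}\equiv(X-1)^{N-1}\pmod2.
\]
Hence $f(X+1)$ is an Eisenstein polynomial at $2$, and $f$ is irreducible. Moreover,
\[
f(1/2)\ge1-\sum_{j=1}^{N-1}2^{-j}>0,\qquad f(2/3)\le1-\frac{130}{81}+\frac{32}{81}<0.
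\]
So $f$ has a root $\l\in(1/2,2/3)$. This root is a unit, and $M_\l=M(f)$.

On the unit circle we have $|f-P|\le12$. By \eqref{eq:mahler} and Landau's inequality, $(1-o(1))\sqrt N\le M_\l\le\sqrt N$. Finally, Lemma \ref{lem:relation} and Corollary \ref{cor:main} (iii) give
\[
2^{1-N}\le1-h_\l\le3\cdot2^{-M_\l^2}.\qedhere
\]
\end{proof}

\begin{remark}
Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba \cite{flat} proved earlier that there are such polynomials with $|P|\ge\delta_0\sqrt N$ on the unit circle, for an absolute $\delta_0>0$ and all $N\ge3$. Using these instead, the same proof gives a sequence with $M_\l\to\infty$ and $1-h_\l\ge2^{-CM_\l^2}$. So the quadratic growth of the exponent is optimal independently of \cite{ultraflat}.
\end{remark}

\subsection{Proof of Theorem \ref{th:general}}

In this paragraph the $\xi_i$ have law $\nu$, and $M=M_\l$. After rescaling we may assume that $\nu$ is supported on $\Z$.

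We begin with \eqref{eq:gen-small}. Put $\widehat\nu(t)=\E e^{it\xi_0}$ and $\varphi=(1+|\widehat\nu|^2)/2$. Then $\varphi$ is admissible and $|\widehat\nu|\le\varphi\le1$. Since $\nu$ has positive variance, there are $a,\tau>0$ with $\varphi(t)\le e^{-at^2}$ for $|t|\le\tau$. If $|t|=k\tau+u$ with $k\ge1$ and $0\le u\le\tau$, then
\[
\varphi(t)e^{-at^2/s}\le e^{-a(k^2\tau^2+u^2)/s}\le e^{a\tau^2-ak^2\tau^2/s}\,e^{-a(1+1/s)u^2}.
\]
So \eqref{eq:majorant} holds with $t_k=k\tau$, $m_0=1$ and $m_k=e^{a\tau^2-ak^2\tau^2/s}$ for $k\ne0$. By \eqref{eq:s}, we have $\Sigma\le1+C_1e^{-c/\log M}$, where $c=a\tau^2/3$ and $C_1$ depends only on $\nu$. Proposition \ref{prp:atoms} now gives
\[
\max_x\P\Big(\sum_{i=0}^{n-1}\xi_i\l^i=x\Big)\le\Big(\frac{1+C_1e^{-c/\log M}}M\Big)^n,
\]
and \eqref{eq:gen-small} follows.

For \eqref{eq:gen-large}, put $Z(k)=\sum_{j\in\Z}\sqrt{\nu(j)\nu(j+k)}$. Then $Z(0)=1$. For $k\ne0$ we have $Z(k)<1$ by the Cauchy--Schwarz inequality, and $Z(k)=0$ if $|k|$ is large. Hence there is $q\in(0,1)$, depending only on $\nu$, with $Z(k)\le q^{k^2}$ for all $k$.

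Write $\xi=(\xi_0,\ldots,\xi_{n-1})$ and $X=\sum_{i<n}\xi_i\l^i$, and let $\nu^n$ be the law of $\xi$. The integer vectors giving the same value of $X$ as $\xi$ are those in $\xi+L_n$. Using $\sum x_j\le(\sum\sqrt{x_j})^2$ and then Jensen's inequality, we find
\begin{align*}
H(\xi\mid X)&=\E\log\sum_{g\in L_n}\frac{\nu^n(\xi+g)}{\nu^n(\xi)}
\le2\,\E\log\sum_{g\in L_n}\sqrt{\frac{\nu^n(\xi+g)}{\nu^n(\xi)}}\\
&\le2\log\sum_{g\in L_n}\prod_{i=0}^{n-1}Z(g_i)\le2\log\sum_{g\in L_n}q^{\|g\|^2}.
\end{align*}
By Proposition \ref{prp:lattice}, this is at most $2n\log\big(1+2q^{M^2}/(1-q)\big)$. Since $H(X)=nH(\nu)-H(\xi\mid X)$, the bound \eqref{eq:gen-large} follows.\qed

\section{The dimension of Bernoulli convolutions}\label{sec:dim}

\begin{proof}[Proof of Theorem \ref{th:drop}]
By \cite{varju}, we have $\dim\mu_\l=1$ for all transcendental $\l\in(1/2,1)$. So $\l$ is algebraic, and \eqref{eq:hochman} gives $h_\l<\log\l^{-1}\le0.83$. Write $M=M_\l=M_{\l^{-1}}$. By Corollary \ref{cor:main} (i),
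\begin{equation}\label{eq:first}
1<\l^{-1}\le M<\l^{-1/0.83}\le2.
\end{equation}
Thus $\l$ is a unit by Lemma \ref{lem:matrix}, and \eqref{eq:small} gives
\begin{equation}\label{eq:second}
\l M<1+\e(M).
\end{equation}
The function $\e$ is increasing, so $\e(M)\le\e(2)$. As $\l\to1$, \eqref{eq:first} gives $M^2-1\le(2.41+o(1))(1-\l)$. Since $\pi^2/4>2.41$, we conclude that $\e(M)=O(e^{-1/(1-\l)})$. This proves the first claim.

Now let $\l\ge0.758$, so that $\l^{-1}<1.3193$. Then $M<1.4$ by \eqref{eq:first}. Since $\e(1.4)<0.0096$, the inequality \eqref{eq:second} gives $M<1.332$. Since $\e(1.332)<0.0034$, it then gives $M<1.324$. By Smyth's theorem \cite{smyth}, a non-zero algebraic integer that is not conjugate to its inverse has Mahler measure at least $1.3247$. So $\l$ is conjugate to $\l^{-1}$.
\end{proof}

\begin{remark}
Suppose that Lehmer's number $1.17628\ldots$ is the smallest Mahler measure greater than $1$. Then $\dim\mu_\l=1$ for all $\l\in[0.851,1)$. Indeed, otherwise \eqref{eq:first} gives $M<1.22$, and \eqref{eq:second} with $\e(1.22)<0.0003$ gives $M<1.176$. The corresponding threshold obtained from $c=0.44$ is $0.932$.
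\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:dim}]
Put $\beta=\l^{-1}$. We apply Proposition \ref{prp:replace} and Lemma \ref{lem:cos} with $d=1$, $A=\l$, $v=\sqrt{1-\l^2}$ and $M=\beta$. Since $|\widehat\mu_\l(vy)|^2\le\prod_{i<n}\cos^2(\l^ivy)$, we get
\[
\int_{|y|\le\beta^n}|\widehat\mu_\l(vy)|^2dy\le eJ_n\le e\sqrt\pi\,(1+\e(\beta))^n.
\]
Summing over the sets $\beta^{n-1}<|y|\le\beta^n$ shows that $\int|\widehat\mu_\l(y)|^2|y|^{\alpha-1}dy$ is finite whenever $0<\alpha<1$ and $\beta^{1-\alpha}>1+\e(\beta)$. This integral is a constant multiple of the $\alpha$-energy of $\mu_\l$ (see \cite[Chapter 12]{mattila}), so $\dim\mu_\l\ge\alpha$. The last assertion follows because $\beta^2-1\sim2(1-\l)$ and $\pi^2/8>1$.
\end{proof}

\section{Further directions and open problems}\label{sec:open}

The results above give the optimal constant in \eqref{eq:BV} for small Mahler measure, and the optimal exponent for large Mahler measure. They leave a gap in between.

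\begin{problem}
Determine $\inf h_\l/\min\{1,\log M_\l\}$, taken over all algebraic $\l$ with $M_\l>1$.
\end{problem}

By Corollary \ref{cor:main} and Theorem \ref{th:sharp}, the infimum lies in $[0.83,15/16]$. Our lower bound is weakest at $M_\l=2$. It is a bound for the collision entropy $-\log p_n$, and one may hope to do better by working with Shannon entropy directly.

We do not claim that the error in Corollary \ref{cor:main} (ii) has the right order. Examples showing this would disprove Lehmer's conjecture. On the other hand, Theorem \ref{th:drop} shows that full dimension for all $\l$ near $1$ would follow from a negative answer to the next question. Lehmer's conjecture implies such an answer.

\begin{problem}
Are there a constant $C$ and algebraic units $\l\in(1/2,1)$ arbitrarily close to $1$ such that $\l M_\l\le1+Ce^{-1/(1-\l)}$?
\end{problem}

Finally, Breuillard and Varj\'u asked whether $h_\l=\log M_\l$ when $\l^{-1}\in(1,2)$ is a Salem number. The answer is negative in degree $4$ \cite{CFMZ}. In higher degree, Theorem \ref{th:main} shows that the difference is at most $\log(1+\e(M_\l))$, but it does not decide whether the difference vanishes.

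\end{document}
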